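\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\wF}{\widetilde F}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\adj}{adj}

\title{A short proof of the double Hopf normal form\\
for delayed reaction-diffusion systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Near a double Hopf point without strong resonance, a delayed reaction-diffusion system with Neumann boundary condition reduces to a four-dimensional normal form, whose coefficients up to third order were computed by Du, Niu, Guo and Wei. We give a short and self-contained proof of this result, including the existence of the center manifold. Removing the four critical poles from the inverse characteristic matrices yields the reduction. Each coefficient is then the coefficient of $te^{i\omega t}$ in a derivative of the solution, and is found by multiplying one equation in $\C^n$ by a row vector. The proof uses no generator, adjoint operator or spectral projection on the phase space, and one formula covers all wave numbers.
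\end{abstract}

\section{Introduction}

At a Hopf bifurcation, a pair of characteristic roots crosses the imaginary axis and an equilibrium gives off a periodic solution. Where two Hopf curves meet in a parameter plane, two such oscillations interact. The cubic terms of the normal form give the first information on whether they compete or combine into a quasi-periodic motion \cite{GH}.

For reaction-diffusion systems with delay, this normal form was derived by Du, Niu, Guo and Wei \cite{DNGW}. They rely on the center manifold theory in \cite{LSW,Wu} and the normal form theory of Faria and Magalh\~aes \cite{Faria,FM}. The phase space is enlarged and split by a formal adjoint, each cubic coefficient is assembled from three contributions, and the last contribution is computed in three separate cases of wave numbers. Computations of this kind have also been made for Turing-Hopf points \cite{JAS}, nonlocal terms \cite{GW,SCW} and memory-based diffusion \cite{SPZ}.

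The most economical rigorous method that we know is the homological equation of Coullet and Spiegel \cite{CS} and Kuznetsov \cite{Kuz}. It gives compact double Hopf formulas for delay equations \cite{BJK,JanT} and for neural fields \cite{GJKV}. Its justification in the presence of diffusion uses the sun-star calculus for semigroups that are not sun-reflexive, a center manifold theorem in that calculus, and a description of the resolvent on the phase space; see Janssens \cite{Jan} and Spek et al.\ \cite{SKG}. The method of multiple scales needs none of this, but it is formal, and it has been validated by comparison with the center manifold computation \cite{Nayfeh,YDJ}.

In this paper, we prove the result of \cite{DNGW} directly from the $n\times n$ characteristic matrices. Consider
\begin{equation}\label{rd}
\partial_tu=D(\mu)\partial_x^2u+L(\mu)u^t+F(\mu,u^t),\quad x\in(0,l\pi),\qquad
\partial_xu|_{x=0,l\pi}=0,
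\end{equation}
where $u(t,x)\in\R^n$, $\mu\in\R^2$ and $u^t(\theta)=u(t+\theta)$ for $-r\le\theta\le0$, with $r>0$. The main result, Theorem~\ref{main}, states that for $\mu=\mu_0+\alpha$ near a double Hopf point $\mu_0$, the flow on a center manifold is
\[
\dot z_j=z_j\bigl(i\omega_j+\kappa_{j1}\alpha_1+\kappa_{j2}\alpha_2+g_{j1}|z_1|^2+g_{j2}|z_2|^2\bigr)+\cdots,\qquad j=1,2,
\]
and gives every coefficient explicitly.

Two observations carry the proof. First, the critical poles of the inverse characteristic matrices produce an ordinary differential equation, and the remainder is an exponentially decaying convolution kernel. This replaces the decomposition of the phase space. Second, in normal form coordinates each coefficient multiplies a term $te^{i\omega_jt}$ in a derivative of an exact solution. The one-line identity \eqref{secular} extracts it, and so replaces the operator equations on the phase space. The tools are the Laplace transform, the contraction principle and Taylor's formula.

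Several ideas are borrowed. Working with trajectories in place of a phase space, both for the reduction and for its Taylor coefficients, is the approach of Faye and Scheel \cite{FS} to convolution equations in $\R^n$. Green's functions built from characteristic matrices are used by Mallet-Paret \cite{MP}, and for center manifolds by Hupkes and Verduyn Lunel \cite{HVL}. The weighted fixed point and its smoothness follow the classical pattern of \cite{VvG} and of the fiber contraction principle \cite{HP}. Secular terms are the basis of the method of multiple scales, and formula \eqref{cubic} has the same shape as those in \cite{GJKV,JanT,Kuz}. Our contribution is the short complete proof for \eqref{rd}, in which the diffusion rates may be bifurcation parameters.

Section~\ref{s2} contains the hypotheses and the linear theory. Section~\ref{s3} constructs the center manifold and computes the normal form. A reader who takes the center manifold as given, as is done in \cite{DNGW}, needs only Sections~\ref{s21}, \ref{s32} and \ref{s33}. Section~\ref{s4} checks the formula on a predator-prey model, and Section~\ref{s5} concludes.

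\section{Eigenfunctions and Decomposition of the Solutions}\label{s2}

\subsection{Eigenfunctions}\label{s21}

Let $X$ be the space $\{v\in H^2((0,l\pi),\R^n):v'(0)=v'(l\pi)=0\}$ used in \cite{DNGW}, or $L^2((0,l\pi),\R^n)$, or $C([0,l\pi],\R^n)$, with its usual norm. Put $\cC=C([-r,0],X)$. Linear and multilinear maps are extended to complex arguments when needed. The normalized Neumann eigenfunctions and the corresponding Fourier coefficients are
\[
\gamma_0=\frac1{\sqrt{l\pi}},\qquad
\gamma_m=\sqrt{\frac2{l\pi}}\cos\frac{mx}l\quad(m\ge1),\qquad
[v]_m=\int_0^{l\pi}v\gamma_m\,dx .
\]
The coefficients $[v]_m$ determine $v$, and the maps $v\mapsto[v]_m\gamma_m$ are uniformly bounded on $X$.

In \eqref{rd}, $D(\mu)$ is diagonal with positive diagonal entries, and $L(\mu)\varphi=\int_{-r}^0d\zeta_\mu(\theta)\varphi(\theta)$ for a real matrix measure $\zeta_\mu$ independent of $x$. The map $F:\R^2\times\cC\to X$ satisfies $F(\mu,0)=0$ and $D_\varphi F(\mu,0)=0$. We assume that $D(\mu)$ and $L(\mu)\varphi+F(\mu,\varphi)$ are $C^k$ near $(\mu_0,0)$, where $3\le k<\infty$. A \emph{solution} is a continuous $X$-valued function that satisfies \eqref{rd} in each Fourier mode. Variation of constants in each mode shows that these are exactly the mild solutions.

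Write $D_0=D(\mu_0)$ and $L_0=L(\mu_0)$. The characteristic matrices are
\[
\Delta_m(\lambda)=\lambda I+\frac{m^2}{l^2}D_0-L_0(e^{\lambda\cdot}I),\qquad m\ge0.
\]
We make two assumptions, which follow from $(H_1)$--$(H_3)$ of \cite{DNGW}.

\medskip
$(H_1)$ The only pairs $(m,\lambda)$ with $\det\Delta_m(\lambda)=0$ and $\re\lambda=0$ are $(n_1,\pm i\omega_1)$ and $(n_2,\pm i\omega_2)$, where $\omega_1,\omega_2>0$. These roots are simple.

$(H_2)$ $\omega_1/\omega_2\notin\{\frac13,\frac12,1,2,3\}$.
\medskip

Let $\lambda_j=i\omega_j$. At $\lambda_j$ we have $\operatorname{tr}(\adj\Delta_{n_j}\cdot\Delta_{n_j}')=(\det\Delta_{n_j})'\ne0$. So the adjugate has rank one there, and is a multiple of $q_jp_j$ for a column $q_j$ and a row $p_j$ with
\begin{equation}\label{pq}
\Delta_{n_j}(\lambda_j)q_j=0,\qquad p_j\Delta_{n_j}(\lambda_j)=0,\qquad p_j\Delta_{n_j}'(\lambda_j)q_j=1 .
\end{equation}
By Cramer's rule, $\Delta_{n_j}^{-1}$ has a simple pole at $\lambda_j$ with residue $q_jp_j$.

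Throughout, $j,\nu\in\{1,2\}$ and $a,b,c\in\{\pm1,\pm2\}$. A negative index means complex conjugation: $\lambda_{-j}=\bar\lambda_j$, $q_{-j}=\bar q_j$, $p_{-j}=\bar p_j$, $z_{-j}=\bar z_j$, and $n_{-j}=n_j$. The critical eigenfunctions are $\phi_a(\theta)=e^{\lambda_a\theta}q_a\gamma_{n_a}$. For $z\in\C^2$ and $v\in X$, set
\[
\Lambda z=(\lambda_1z_1,\lambda_2z_2),\qquad
Qz=\sum_az_aq_a\gamma_{n_a}\in X,\qquad
Pv=(p_1[v]_{n_1},\,p_2[v]_{n_2}).
\]

The term $(D(\mu)-D_0)\partial_x^2u$ is unbounded, so we move it into the nonlinearity only on the critical modes. Let $\Pi$ be the projection of $X$ onto the modes $m\in\{n_1,n_2\}$. Given a diagonal matrix $D$, put $D^{(m)}=D_0$ for these modes and $D^{(m)}=D$ for all others. Then \eqref{rd}, with $\mu=\mu_0+\alpha$, reads
\begin{equation}\label{eq}
(\cL_{D(\mu)}u)(t)=\wF(\alpha,u^t),
\end{equation}
where
\begin{align*}
[(\cL_Du)(t)]_m&=\frac d{dt}[u(t)]_m+\frac{m^2}{l^2}D^{(m)}[u(t)]_m-[L_0u^t]_m,\\
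\wF(\alpha,\varphi)&=(D(\mu)-D_0)\partial_x^2\Pi\varphi(0)+(L(\mu)-L_0)\varphi+F(\mu,\varphi).
\end{align*}
The map $\wF$ is $C^k$, with $\wF(\alpha,0)=0$ and $D_\varphi\wF(0,0)=0$. We denote by $F_2$ and $F_3$ the second and third derivatives of $\wF(0,\cdot)=F(\mu_0,\cdot)$ at $0$.

\subsection{Decomposition of the Solutions}\label{s22}

We solve $\cL_Du=f$ on the whole real line. Let $E_\rho$ be the space of continuous functions on $\R$ with $\|f\|_\rho=\sup_te^{-\rho|t|}\|f(t)\|<\infty$. The letter $C$ denotes constants.

\medskip
\textbf{Step 1.} The kernel.

Let $D$ range over a small complex neighborhood of $D_0$ in the diagonal matrices, and let $|\re\lambda|\le\beta\le\frac12$. Put $A_m=I+(m/l)^2D^{(m)}$, and let $\Delta^D_m$ be $\Delta_m$ with $D^{(m)}$ in place of $D_0$. Then $\|(\lambda+A_m)^{-1}\|\le C(1+|\lambda|+m^2)^{-1}$, and $\Delta_m^D(\lambda)-(\lambda+A_m)$ is uniformly bounded. By the Neumann series,
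\[
H_m(\lambda):=\Delta^D_m(\lambda)^{-1}-(\lambda+A_m)^{-1}
-\sum_{a:\,n_a=m}q_ap_a\Bigl(\frac1{\lambda-\lambda_a}-\frac1{\lambda+1}\Bigr)
\]
satisfies $\|H_m(\lambda)\|\le C(1+|\lambda|+m^2)^{-2}$ outside a compact set of pairs $(m,\lambda)$. Shrink $\beta>0$ and the neighborhood of $D_0$. By $(H_1)$ and continuity, the only poles of $(\Delta_m^D)^{-1}$ in that compact set are then the ones we have subtracted; they do not move with $D$, because $D^{(n_j)}=D_0$. Hence $H_m$ is holomorphic in $(\lambda,D)$ and satisfies the bound throughout. Moving the line of integration to $\re\lambda=\pm\beta$ gives
\[
k_m(t):=\frac1{2\pi i}\int_{i\R}e^{\lambda t}H_m(\lambda)\,d\lambda,\qquad
\|k_m(t)\|\le\frac{Ce^{-\beta|t|}}{1+m^2}.
\]
Define
\[
K_D(t)v=\mathbf 1_{t>0}\,e^{-t}\bigl(e^{tD\partial_x^2}(I-\Pi)+e^{tD_0\partial_x^2}\Pi-QP\bigr)v+\sum_{m\ge0}k_m(t)[v]_m\gamma_m .
\]
The heat operator $e^{td\partial_x^2}$ convolves the even periodic extension with a Gaussian. This Gaussian is holomorphic in $d$ as an element of $L^1(\R)$, and has norm $(|d|/\re d)^{1/2}$. The series converges absolutely. So $K_D(t)$ is continuous in $t\neq0$, holomorphic in $D$, real for real $D$, and
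\begin{equation}\label{Kbound}
\|K_D(t)\|\le Ce^{-\beta|t|}.
\end{equation}
By Cauchy's estimates, each derivative in $D$ satisfies a bound of the same form near $D_0$. By construction, the two-sided Laplace transform of $K_D$ on mode $m$ is
\begin{equation}\label{Khat}
\Delta_m^D(\lambda)^{-1}-\sum_{a:\,n_a=m}\frac{q_ap_a}{\lambda-\lambda_a},\qquad|\re\lambda|<\beta .
\end{equation}

\textbf{Step 2.} The solution formula.

Let $D$ be real, $0<\rho<\beta$ and $u,f\in E_\rho$. We claim that $\cL_Du=f$ if and only if
\begin{equation}\label{split}
u=Qz+K_D*f\quad\text{for some solution $z$ of}\quad\dot z=\Lambda z+Pf .
\end{equation}
Suppose first that $f$ vanishes near $-\infty$. Take the $z$ that vanishes near $-\infty$, and put $v=Qz+K_D*f$. For $\rho<\re\lambda<\beta$ all the Laplace transforms converge absolutely, and \eqref{Khat} gives $[\hat v]_m=(\Delta_m^D)^{-1}[\hat f]_m$. By uniqueness of the transform, $\cL_Dv=f$ holds in each mode in the sense of distributions, and hence classically, since $v$ and $f$ are continuous. Any solution in $E_\rho$ that vanishes near $-\infty$ has the same transform, and so equals $v$. The same statements hold with $+\infty$ in place of $-\infty$, using $-\beta<\re\lambda<-\rho$.

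Now let $\chi$ be smooth, equal to $0$ near $-\infty$ and to $1$ near $+\infty$. Splitting $f=\chi f+(1-\chi)f$ and using $\cL_D(Qe^{\Lambda t}\xi)=0$ shows that \eqref{split} implies $\cL_Du=f$. For the converse, split $u=\chi u+(1-\chi)u$. Since
\[
\cL_D(\chi u)=\chi f+\chi'u+\chi L_0u^t-L_0(\chi u)^t\in E_\rho ,
\]
the previous paragraph applies to each of the two pieces, and adding the results gives \eqref{split}. We have proved the following theorem.

\begin{theorem}\label{linear}
Suppose that $(H_1)$ holds, $D$ is near $D_0$ and $0<\rho<\beta$. For $u,f\in E_\rho$, the equation $\cL_Du=f$ is equivalent to \eqref{split}.
\end{theorem}

\section{Center Manifold Reduction and Normal Form}\label{s3}

\subsection{Center Manifold Reduction}\label{s31}

We insert \eqref{split} into \eqref{eq} and take the right-hand side $f$ as the unknown. Write $K=K_{D(\mu_0+\alpha)}$ and $\eta=\beta/(k+2)$.

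\medskip
\textbf{Step 1.} The fixed point.

Choose a smooth compactly supported map $\sigma_1:\C^2\to\C^2$ that is the identity on the unit ball, and put $\sigma(z)=\varepsilon\sigma_1(z/\varepsilon)$. Let $\mathcal B$ be the set of continuous $f:\R\to X$ with $\|f\|_0\le\varepsilon$; it is closed in every $E_\rho$. For $|\alpha|<\varepsilon$, $\xi\in\C^2$ and $f\in\mathcal B$, define
\[
z_f(t)=e^{\Lambda t}\xi+\int_0^te^{\Lambda(t-s)}Pf(s)\,ds,\qquad
(\cT f)(t)=\wF\bigl(\alpha,(Q\sigma(z_f)+K*f)^t\bigr).
\]
The second argument of $\wF$ has norm at most $C\varepsilon$, with $C$ independent of $\varepsilon$. On that ball, for small $\varepsilon$, the derivatives of $\wF$ up to order $k$ are bounded, $\|D_\varphi\wF\|\le C\varepsilon$ and $\|\wF\|\le C\varepsilon^2$. Moreover, $f\mapsto Q\sigma(z_f)+K*f$ is Lipschitz in $\|\cdot\|_\rho$, uniformly in $\varepsilon$ and in $\rho\in[\eta,(k+1)\eta]$. Fix $\varepsilon$ so small that $\cT$ maps $\mathcal B$ into itself and these estimates give the Lipschitz constant $\frac12$ for all such $\rho$. Let $f(t;\alpha,\xi)$ be the unique fixed point.

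\medskip
\textbf{Step 2.} Smoothness in $y=(\alpha,\xi)$.

Let $f_0=0$ and $f_{N+1}=\cT f_N$. We show by induction on $\iota=0,\dots,k$ that the derivatives $v_N=\partial_y^\iota f_N$ are continuous in $(t,y)$, are bounded in $E_{\iota\eta}$ uniformly in $N$ and $y$, and converge locally uniformly in $(t,y)$. Step~1 gives the case $\iota=0$.

For $\iota\ge1$, the chain rule gives, successively in $N$,
\[
v_{N+1}=M_Nv_N+R_N ;
\]
differentiation under the integral is justified by \eqref{Kbound}. Here $M_N$ is the linearization of the formula for $\cT$ at $f_N$, and has norm at most $\frac12$ on each $E_\rho$ of Step~1. The term $R_N$ involves only derivatives of $f_N$ of order less than $\iota$. It is a finite sum of bounded derivatives of $\wF$ and $\sigma$, applied to factors of size $O(e^{\iota_1\eta|t|}),O(e^{\iota_2\eta|t|}),\dots$ with $\iota_1+\iota_2+\dots\le\iota$. Hence $R_N$, and therefore $v_N$, is bounded in $E_{\iota\eta}$.

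By the induction hypothesis, $R_N$ and the coefficients of $M_N$ converge locally uniformly. (We use here that a continuous map is uniformly continuous at the points of a compact set.) In
\[
v_{N+1}-v_{N'+1}=M_N(v_N-v_{N'})+\bigl\{(M_N-M_{N'})v_{N'}+R_N-R_{N'}\bigr\},
\]
the term in braces is thus bounded in $E_{k\eta}$ and tends to zero locally uniformly. It therefore tends to zero in $E_{(k+1)\eta}$, uniformly for $y$ in any compact set $Y$. So the finite number
\[
\limsup_{N,N'\to\infty}\ \sup_{y\in Y}\|v_N-v_{N'}\|_{(k+1)\eta}
\]
is at most half of itself, and is zero. This completes the induction. Consequently $f$ and $K*f$ are $C^k$ in $y$, with derivatives continuous in $(t,y)$.

\medskip
\textbf{Step 3.} The reduced equation.

Define the $C^k$ maps
\[
V(\alpha,\xi)=\Lambda\xi+Pf(0;\alpha,\xi),\qquad h(\alpha,\xi)=Q\xi+(K*f)(0;\alpha,\xi).
\]
We have $f=0$ for $\xi=0$, and $\partial_\xi f=0$ at $y=0$ because $D_\varphi\wF(0,0)=0$. Thus
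\begin{equation}\label{tangent}
V(\alpha,0)=0,\quad h(\alpha,0)=0,\quad D_\xi V(0,0)=\Lambda,\quad D_\xi h(0,0)=Q .
\end{equation}
The translate $f(\cdot+s;\alpha,\xi)$ is a fixed point for the initial value $z_f(s)$, so it equals $f(\cdot\,;\alpha,z_f(s))$. Hence $z=z_f$ is the solution of $\dot z=V(\alpha,z)$, $z(0)=\xi$, and $u:=Qz+K*f$ satisfies $u(t)=h(\alpha,z(t))$. By Theorem~\ref{linear}, $u$ satisfies \eqref{eq} at every $t$ such that $|z|\le\varepsilon$ on $[t-r,t]$.

Conversely, let $u$ solve \eqref{eq} on $\R$ with $\|u\|_0$ small, and put $f(t)=\wF(\alpha,u^t)$. Then $\|f\|_0\le C\|u\|_0$, and \eqref{split} gives $u^t=Qe^{\Lambda\cdot}z(t)+O(\|f\|_0)$ uniformly in $t$. The map $\xi\mapsto Qe^{\Lambda\cdot}\xi=\sum_a\xi_a\phi_a$ is injective, since the $\lambda_a$ are distinct. So $\|z\|_0\le C\|u\|_0\le\varepsilon$, and $f$ is the fixed point for $\xi=z(0)$. This proves the following theorem.

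\begin{theorem}\label{cm}
Suppose that $(H_1)$ and $(H_2)$ hold. There are $C^k$ maps $V$ and $h$ satisfying \eqref{tangent} such that, for small $\alpha$:

(1) if $\dot z=V(\alpha,z)$ and $z$ is small on $[t_0-r,t_1]$, then $u(t)=h(\alpha,z(t))$ solves \eqref{rd} on $[t_0,t_1]$;

(2) every solution of \eqref{rd} that is defined and sufficiently small on all of $\R$ has this form.
\end{theorem}

The map $z(0)\mapsto u^0\in\cC$ is $C^k$, and its derivative at the origin for $\alpha=0$ is the injective map above. It therefore parametrizes a four-dimensional local center manifold in the usual sense.

\subsection{Second Order Normal Form}\label{s32}

We first apply Poincar\'e's normalization to $V$. Let $M$ be a monomial in $(\alpha,z,\bar z)$ of degree at least two, and let $\lambda_M$ be the sum of the $\lambda_a$ over its factors $z_a$. Replacing $z_j$ by $z_j+AM$, with $A\in\C$, subtracts $A(\lambda_M-\lambda_j)$ from the coefficient of $M$ in $V_j$. It changes no other term of $V$ of the same or lower degree. So $M$ can be removed unless $\lambda_M=\lambda_j$.

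If $M$ has at most three factors $z_a$, this equality is an integer relation $N_1\omega_1+N_2\omega_2=0$ with $|N_1|+|N_2|\le4$. By $(H_2)$ the relation is trivial, so the $z$-part of $M$ is $z_j$ or $z_j|z_\nu|^2$. In particular $\lambda_a+\lambda_b\ne\lambda_c$, and by $(H_1)$
\begin{equation}\label{inv}
\Delta_m(\lambda_a+\lambda_b)\ \text{is invertible for all }m,a,b .
\end{equation}
Remove the nonresonant quadratic terms, and then the nonresonant cubic terms that do not contain $\alpha$. We keep the names $V$ and $h$ in the new coordinates; Theorem~\ref{cm} and \eqref{tangent} remain true. By Taylor's formula, the reduced equation is now
\begin{equation}\label{nf}
\dot z_j=\lambda_jz_j+G_j(\alpha,z)+\mathcal R(\alpha,z),\qquad
G_j=z_j\bigl(\kappa_{j1}\alpha_1+\kappa_{j2}\alpha_2+g_{j1}|z_1|^2+g_{j2}|z_2|^2\bigr),
\end{equation}
where $\mathcal R(\alpha,z)$ stands for any term of size $O(|\alpha|^2|z|+|\alpha||z|^2)+o(|z|^3)$. It remains to find the coefficients.

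Since $G_j(\alpha,e^{\Lambda t}\xi)=e^{\lambda_jt}G_j(\alpha,\xi)$, variation of constants shows that the solution of \eqref{nf} with $z(0)=\xi$ is $z_j(t)=e^{\lambda_jt}(\xi_j+tG_j(\alpha,\xi))+\mathcal R(\alpha,\xi)$ for bounded $t$. The corresponding solution of \eqref{eq} is, with $G_{-j}=\overline{G_j}$,
\begin{equation}\label{expansion}
u(t)=h(\alpha,e^{\Lambda t}\xi)+t\sum_ae^{\lambda_at}G_a(\alpha,\xi)\,q_a\gamma_{n_a}+\mathcal R(\alpha,\xi).
\end{equation}

Write $\cL=\cL_{D_0}$. For constant $v$ we have $[\cL(e^{\lambda t}v)]_m=e^{\lambda t}\Delta_m(\lambda)[v]_m$, and differentiating in $\lambda$ gives $[\cL(te^{\lambda t}v)]_m=e^{\lambda t}(t\Delta_m(\lambda)+\Delta_m'(\lambda))[v]_m$. By \eqref{pq}, for every $v$ and every $A\in\C$,
\begin{equation}\label{secular}
p_j\Bigl[\cL\bigl(e^{\lambda_jt}(v+A\,t\,q_j\gamma_{n_j})\bigr)\Bigr]_{n_j}\Big|_{t=0}=A .
\end{equation}

We now differentiate \eqref{expansion} and \eqref{eq} at $(\alpha,\xi)=0$, writing $\partial_a=\partial/\partial\xi_a$ for the Wirtinger derivatives. Differentiating \eqref{eq} is legitimate, because $u$ is $C^3$ in $(\alpha,\xi)$ uniformly for bounded $t$, and each mode of \eqref{eq} can be written in integrated form. The first derivatives are $\partial_{\alpha_s}u=0$ and $(\partial_au)^0=\phi_a$.

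By \eqref{expansion}, $\partial_{\alpha_s}\partial_ju=e^{\lambda_jt}(\partial_{\alpha_s}\partial_jh+\kappa_{js}\,t\,q_j\gamma_{n_j})$. On mode $n_j$, the operator in \eqref{eq} does not depend on $\alpha$. So \eqref{secular} gives $\kappa_{js}=p_j[\partial_{\alpha_s}D_\varphi\wF(0,0)\phi_j]_{n_j}$, that is,
\begin{equation}\label{kappa}
\kappa_{js}=p_j\Bigl(-\frac{n_j^2}{l^2}\,\partial_{\mu_s}D(\mu_0)\,q_j+\partial_{\mu_s}L(\mu_0)(e^{\lambda_j\cdot}q_j)\Bigr),\qquad s=1,2 .
\end{equation}

\subsection{Third Order Normal Form}\label{s33}

\textbf{Step 1.} Second derivatives.

Put $w_{ab}=(\partial_a\partial_bu)^0$. By \eqref{expansion}, $\partial_a\partial_bu=e^{(\lambda_a+\lambda_b)t}\partial_a\partial_bh$. By \eqref{eq}, $(\cL\,\partial_a\partial_bu)(0)=F_2(\phi_a,\phi_b)$. In view of \eqref{inv}, $w_{ab}$ is determined by
\begin{equation}\label{w}
[w_{ab}(\theta)]_m=e^{(\lambda_a+\lambda_b)\theta}\Delta_m(\lambda_a+\lambda_b)^{-1}[F_2(\phi_a,\phi_b)]_m,\qquad m\ge0 .
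\end{equation}

\textbf{Step 2.} Third derivatives.

By \eqref{expansion}, with $\delta_{j\nu}$ the Kronecker symbol,
\[
\partial_j\partial_\nu\partial_{-\nu}u=e^{\lambda_jt}\bigl(\partial_j\partial_\nu\partial_{-\nu}h+(1+\delta_{j\nu})g_{j\nu}\,t\,q_j\gamma_{n_j}\bigr).
\]
Apply $\partial_j\partial_\nu\partial_{-\nu}$ to \eqref{eq} at $t=0$. Using \eqref{secular} on the left and the chain rule on the right, we obtain
\begin{equation}\label{cubic}
(1+\delta_{j\nu})g_{j\nu}=p_j\bigl[F_3(\phi_j,\phi_\nu,\phi_{-\nu})+F_2(\phi_j,w_{\nu,-\nu})
+F_2(\phi_\nu,w_{j,-\nu})+F_2(\phi_{-\nu},w_{j\nu})\bigr]_{n_j}.
\end{equation}
All the coefficients are now known.

\medskip
\textbf{Step 3.} The spatial integrals.

Suppose that $F$ acts pointwise in $x$ and does not depend on $x$ explicitly, as in the formulas of \cite{DNGW}. Then $F_2$ and $F_3$ come from multilinear maps on $C([-r,0],\C^n)$, which we denote by the same letters. The product formula for cosines gives $\gamma_{n_j}\gamma_{n_\nu}=\sum_m\Gamma^m_{j\nu}\gamma_m$, where $\Gamma_{j\nu}^m=0$ unless $m\in\{n_j+n_\nu,|n_j-n_\nu|\}$. For those $m$,
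\[
\Gamma^m_{j\nu}=(l\pi)^{-1/2}\ \text{ if }mn_jn_\nu=0,\qquad
\Gamma^m_{j\nu}=(2l\pi)^{-1/2}\ \text{ otherwise}.
\]
Put $e_a(\theta)=e^{\lambda_a\theta}q_a$ and $w^m_{ab}(\theta)=e^{(\lambda_a+\lambda_b)\theta}\Delta_m(\lambda_a+\lambda_b)^{-1}F_2(e_a,e_b)$. Then \eqref{cubic} becomes the finite sum
\begin{equation}\label{local}
\begin{aligned}
(1+\delta_{j\nu})g_{j\nu}=p_j\sum_m\Bigl\{&\Gamma^m_{jj}\Gamma^m_{\nu\nu}\bigl(F_3(e_j,e_\nu,e_{-\nu})+F_2(e_j,w^m_{\nu,-\nu})\bigr)\\
&+(\Gamma^m_{j\nu})^2\bigl(F_2(e_\nu,w^m_{j,-\nu})+F_2(e_{-\nu},w^m_{j\nu})\bigr)\Bigr\}.
\end{aligned}
\end{equation}

\textbf{Step 4.} The amplitude system.

Suppose that the entries and the determinant of the matrix $(\re g_{j\nu})$ are nonzero. Drop $\mathcal R$ from \eqref{nf}, put $\epsilon_j=\operatorname{sign}\re g_{jj}$ and $r_j=|\re g_{jj}|^{1/2}|z_j|$, and use $\epsilon_1t$ as time. We get
\begin{equation}\label{amp}
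\dot r_1=r_1(c_1+r_1^2+b_0r_2^2),\qquad\dot r_2=r_2(c_2+c_0r_1^2+d_0r_2^2),
\end{equation}
where
\[
c_j=\epsilon_1\re(\kappa_{j1}\alpha_1+\kappa_{j2}\alpha_2),\qquad
b_0=\epsilon_1\epsilon_2\frac{\re g_{12}}{\re g_{22}},\qquad
c_0=\frac{\re g_{21}}{\re g_{11}},\qquad d_0=\epsilon_1\epsilon_2 .
\]
There are eight sign patterns of $(d_0,b_0,c_0)$. The four with $b_0c_0d_0<0$ determine the sign of $d_0-b_0c_0\neq0$, and each of the other four allows both signs. These are the twelve unfoldings of \cite[Section 7.5]{GH}, listed in Table~\ref{tab}.

\begin{table}[ht]
\centering\small
\caption{Sign patterns for \eqref{amp}, named as in \cite{GH}.}\label{tab}
\begin{tabular}{lcccccccccccc}
\hline
Case&Ia&Ib&II&III&IVa&IVb&V&VIa&VIb&VIIa&VIIb&VIII\\\hline
$d_0$&$+$&$+$&$+$&$+$&$+$&$+$&$-$&$-$&$-$&$-$&$-$&$-$\\
$b_0$&$+$&$+$&$+$&$-$&$-$&$-$&$+$&$+$&$+$&$-$&$-$&$-$\\
$c_0$&$+$&$+$&$-$&$+$&$-$&$-$&$+$&$-$&$-$&$+$&$+$&$-$\\
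$d_0-b_0c_0$&$+$&$-$&$+$&$+$&$+$&$-$&$-$&$+$&$-$&$+$&$-$&$-$\\\hline
\end{tabular}
\end{table}

We have proved the main theorem.

\begin{theorem}\label{main}
Suppose that $(H_1)$ and $(H_2)$ hold, with any wave numbers $n_1,n_2\ge0$.

(1) For $\mu=\mu_0+\alpha$ near $\mu_0$, system \eqref{rd} has a four-dimensional local center manifold, which is $C^k$ jointly in the state and in $\alpha$. In suitable coordinates, the flow on it is \eqref{nf}.

(2) The coefficients are given by \eqref{kappa}, \eqref{w} and \eqref{cubic}. For a pointwise nonlinearity, \eqref{cubic} reduces to \eqref{local}.

(3) If the entries and the determinant of $(\re g_{j\nu})$ are nonzero, the truncated normal form has the amplitude system \eqref{amp}, which belongs to exactly one of the twelve cases in Table~\ref{tab}.
\end{theorem}

\begin{remark}
In the notation of \cite{DNGW}, $p_1=\psi_1(0)$, $p_2=\psi_3(0)$, $\kappa_{1s}=B_{s1}$, $\kappa_{2s}=B_{s3}$ and
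\[
(g_{11},g_{12},g_{21},g_{22})=(B_{2100},B_{1011},B_{1110},B_{0021}).
\]
The expressions $B=C+\frac32(D+E)$ given there are recovered as follows. Put $\Phi z=\sum_az_a\phi_a$ and $W=\sum_{a,b}z_az_bw_{ab}$. Formula \eqref{cubic} says that $G_j(0,z)$ is the resonant part of
\[
p_j\bigl[\tfrac16F_3(\Phi z,\Phi z,\Phi z)+\tfrac12F_2(\Phi z,W)\bigr]_{n_j}.
\]
The first term gives $C$. Now write $W=\Phi U+(W-\Phi U)$, where
\[
U_c=\sum_{a,b}\frac{p_c[F_2(\phi_a,\phi_b)]_{n_c}}{\lambda_a+\lambda_b-\lambda_c}\,z_az_b .
\]
Then $U$ and $W-\Phi U$ are the polynomials $U_2^1$ and $U_2^2$ of \cite{DNGW}, and they give $\frac32D$ and $\frac32E$. Thus every term of $D$ cancels against a term of $E$. The functions $h$ listed there in three cases are the Fourier coefficients of $W-\Phi U$, up to two misprints: $F_{0002}$ stands for $F_{0020}$ in $h_{00020}$ of Case~2, and a factor $e^{2i\omega_1\theta}$ is missing from $h_{2n_12000}$ when $n_2=2n_1$.
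\end{remark}

\section{Application to a Diffusive Predator-Prey Model with Delay}\label{s4}

As a numerical check, which is not part of the proof, we recompute the predator-prey example of \cite{DNGW}:
\begin{align*}
\partial_tN_1&=0.1\,\partial_x^2N_1+N_1\bigl(\varrho-N_1(t-\tau)-1.2N_2\bigr),\\
\partial_tN_2&=0.2\,\partial_x^2N_2+N_2\bigl(-1+2.8N_1-N_2\bigr),\qquad x\in(0,3\pi).
\end{align*}
The double Hopf point found there has $\varrho\approx0.673927$, $\tau\approx10.423805$ and $n_1=n_2=0$, with frequencies $\omega_1\approx0.77444$ and $\omega_2\approx0.36217$. The equilibrium is $N^*\approx(0.429800,\,0.203439)^T$.

Products and quotients of column vectors are taken componentwise in this section. After moving $N^*$ to the origin, we have $F(\varphi)=\varphi(0)\,(L_0\varphi)/N^*$. Since $L_0e_a=\lambda_aq_a$,
\[
F_{ab}:=F_2(e_a,e_b)=(\lambda_a+\lambda_b)\,q_aq_b/N^* .
\]
In particular $w_{\nu,-\nu}=0$, and \eqref{local} reduces to
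\[
(1+\delta_{j\nu})g_{j\nu}=\frac1{3\pi}\,p_j\sum_{b=\pm\nu}\frac{q_{-b}}{N^*}
\bigl(\lambda_j\Delta_0(\lambda_j+\lambda_b)^{-1}F_{jb}-F_{jb}\bigr).
\]
To use $\tau$ as a parameter one rescales the delay to $1$, which multiplies $g_{j\nu}$ by $\tau$. With the first component of each $q_j$ equal to $1$, we find
\[
\tau\begin{pmatrix}g_{11}&g_{12}\\g_{21}&g_{22}\end{pmatrix}\approx
\begin{pmatrix}-0.59-0.57i&-7.57+11.47i\\0.37+2.89i&3.60-7.55i\end{pmatrix}.
\]
All four values agree with \cite{DNGW} to the digits shown. They give $d_0=-1$, $b_0\approx2.10$, $c_0\approx-0.64$ and $d_0-b_0c_0>0$, which is case VIa.

\section{Concluding Remarks}\label{s5}

The double Hopf normal form of \eqref{rd} follows from two identities. The splitting \eqref{split} gives the center manifold, and \eqref{secular} gives every coefficient. In an application, one finds the null vectors \eqref{pq}, solves the linear systems for $w^m_{ab}$, and evaluates \eqref{kappa} and \eqref{local}.

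As in \cite{DNGW}, the twelve cases classify the cubic truncation. They do not assert that the full system is topologically equivalent to it: finer features, such as three-dimensional tori and their breakdown, depend on terms of higher order \cite{GH}.

\end{document}
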